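\documentclass[onecolumn,aps,prd]{revtex4}
\usepackage{amsmath}
\def\x{x_s}
\def\y{y_s}
\def\yt{\tilde y}
\def\G{\Gamma_s}

\begin{document}

\title{\large\bf Measuring the $B_s$ Width Difference at the $\Upsilon(5S)$
Using Tags of Unknown CP Content}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Most $B_s$ pairs made at the $\Upsilon(5S)$ are odd under charge conjugation
and so contain one meson of each mass eigenstate. Existing proposals to
measure $\y=\Delta\G/2\G$ with these pairs rely on prior knowledge of the
decays used as tags. We show that such knowledge is unnecessary. If the two
mesons are detected independently, the four time ordered counts for any two
classes of decays with different eigenstate content give $\y$ in closed
form. Branching ratios, efficiencies, CP content and luminosity all cancel.
The $C=+1$ admixture cancels at first order, so that 10\% of it changes the
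result by 0.6\%. We extend the formula to continuous tags, show how the best
tag can be found from data, and prove that it reaches the Cram\'er--Rao bound
when the correlations are weak. A second observable, the lifetime of the
partner meson, also removes the vertex resolution function and any vertex
bias, at the price of needing the $C=+1$ fraction. For idealized samples of
$3\times10^8$ pairs the statistical errors on $\y$ are
$(1\mbox{--}4)\times10^{-3}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

An electron-positron collider running at the $\Upsilon(5S)$ makes $B_s$
mesons in pairs of definite charge conjugation. Their boost is too small for
the $\Delta m_s$ oscillations to be followed. The width difference, however,
acts on the scale of the lifetime and remains accessible.

At present $\Delta\G$ is known best from angular analyses of
$B_s\to J/\psi K^+K^-$ at the LHC. In units of ps$^{-1}$, ATLAS finds
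$0.0657\pm0.0043\pm0.0037$, CMS finds $0.0761\pm0.0043\pm0.0019$ and LHCb
finds $0.0845\pm0.0044\pm0.0024$~\cite{lhc}. Thus $\y\approx0.06$, with an
error of about $0.004$ per experiment. The fall 2024 HFLAV average enlarges
the errors by a factor of 1.6 because the inputs disagree~\cite{hflav}. A
method resting on different assumptions would therefore be useful.

Several methods have been proposed for the $\Upsilon(5S)$. Sinha and
Sinha~\cite{sinha} obtained the width difference from the order of two
decays, one being a flavor tag and the other a CP eigenstate or an exclusive
mode with simple amplitudes. Time ordered rates were studied further in
Refs.~\cite{baracchini,huang}. Atwood and Petrov~\cite{petrov} used
semileptonic branching ratios opposite a CP eigenstate. Atwood and
Soni~\cite{AS} gained a large factor in rate by using inclusive classes of
decays. Their main observable is the time ordering asymmetry between hadronic
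and flavor specific decays. To convert it into $\y$ they assume that the
hadronic class contains all the decays responsible for the width difference.

Each of these determinations needs to be told something about the tag. The
same holds at the charm threshold, where decays of known CP serve as the
reference~\cite{asner,malde}. A fit of two exponentials to one decay time
distribution~\cite{dunietz} needs no such input, but it needs the shape of
the detector's time response to an accuracy of order $\y^2$.

In this paper we will remove the input altogether. Choose any two classes of
decays, and let $N_{ij}$ be the number of pairs in which a decay of class $i$
precedes one of class $j$. We will show that for $C=-1$ pairs
\begin{equation}
\y^2=\frac{(N_{12}-N_{21})^2}{(N_{12}+N_{21})^2-4N_{11}N_{22}} .
\label{headline}
\end{equation}
The classes need only be populated in different proportions by the two mass
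eigenstates. The only physics correction comes from the fast oscillations,
and we bound it. The formula is a special case of an exact statement, valid
for any neutral meson system: the mixing parameters are eigenvalues of a
matrix built from time ordered counts. We then include the $C=+1$ pairs,
remove the dependence on the vertex response, and find the statistical limit
of the approach.

Some ingredients are known. The calibration of imperfect CP tags by
$\Upsilon(5S)$ correlations is due to Atwood and Soni~\cite{affinity}, who
used it for the angle $\gamma$. Malde, Thomas and Wilkinson~\cite{malde}
proposed using a threshold calibration in a measurement of $y_{CP}$ in charm.
Dividing an asymmetry by a dilution taken from the covariance of two tags is
the jet charge method of LEP~\cite{lep}, and eigenvalue solutions for hidden
classes go back to latent structure analysis~\cite{anderson}. To our
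knowledge Eqn.~(\ref{headline}), its extensions and the limit on its
precision are new. Our results concern the method. We report no data analysis
or detector simulation.

Section~\ref{state} sets up the pair state and our assumption about the
detector. Section~\ref{osc} derives the exact eigenvalue relation, and
Section~\ref{tags} the distribution of arbitrary tags. Time independent and
time dependent observables are treated in Sections~\ref{indep} and
\ref{dep}, and their errors in Section~\ref{errors}. We conclude in
Section~\ref{concl}.

\section{The Correlated State in the Mass Basis}\label{state}

Let $B_L$ be the shorter lived mass eigenstate and $B_H$ the longer lived
one, with
\begin{equation}
\Gamma_{L,H}=\G(1\pm\y),\qquad \x=(m_H-m_L)/\G\approx27 .
\end{equation}
A pair accompanied by zero or two photons from $B_s^*$ decay has $C=-1$, and
a pair accompanied by one photon has $C=+1$~\cite{affinity,AS}. Substituting
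$|B_{L,H}\rangle=p|B_s\rangle\pm q|\overline B_s\rangle$ in the antisymmetric
and symmetric flavor states gives
\begin{equation}
\Psi^-\propto|B_L\rangle|B_H\rangle-|B_H\rangle|B_L\rangle,\qquad
\Psi^+\propto|B_L\rangle|B_L\rangle-|B_H\rangle|B_H\rangle .
\label{psi}
\end{equation}
We take $|q/p|=1$ unless stated otherwise, so both normalization factors are
$1/\sqrt2$. As in Ref.~\cite{AS}, the $C=+1$ fraction is $r^*$, which is of
order 0.1. We write $\kappa=1-2r^*$ and assume $\kappa>0$.

Our assumption about the detector is that it {\it factorizes}. By this we
mean that the probability of accepting a decay, and the record $f$ that it
leaves, depend only on its own final state. They do not depend on the decay
time or on the other meson. The record does not include the vertex position.
The efficiency may vary arbitrarily among final states, and final states may
be misidentified. We return to this assumption in Section~\ref{errors}.

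A {\it score} is any real function $g(f)$. It may be the indicator of a class
of decays, a particle multiplicity or the output of a classifier. Let
$A_{na}$ be the amplitude for $B_a$ to decay to the state $n$, let
$\epsilon_n$ be the efficiency for that state, and let $g_n$ be its mean
score when accepted. The score then enters all rates through the Hermitian
matrix
\begin{equation}
R^g_{ab}=\sum_n\epsilon_n\,g_n\,A_{na}A_{nb}^*,\qquad a,b=L,H .
\end{equation}
In particular, for the constant score $g=1$, $e_a=R^1_{aa}/\Gamma_a$ is the
probability that a $B_a$ is accepted. All these matrices will be treated as
unknown.

\section{Oscillation and CP Violation}\label{osc}

Let us take several scores $g_i$, with matrices $R^i$. Define $M_{ij}$ as the
expected sum, over accepted pairs, of $g_i$ for the earlier decay times $g_j$
for the later decay, divided by the number of pairs produced. For the state
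$\Psi^-$, the rate weighted with $g_i$ at $t_1$ and $g_j$ at $t_2$ is
\begin{equation}
\frac12\Big[R^i_{LL}R^j_{HH}e^{-\Gamma_Lt_1-\Gamma_Ht_2}
+R^i_{HH}R^j_{LL}e^{-\Gamma_Ht_1-\Gamma_Lt_2}
-2\,{\rm Re}\Big(R^i_{LH}R^j_{HL}
e^{-\G(1-i\x)t_1-\G(1+i\x)t_2}\Big)\Big].
\end{equation}
The integral of $e^{-at_1-bt_2}$ over $0<t_1<t_2$ is $1/[b(a+b)]$, and
$a+b=2\G$ in every term. Either meson may be the earlier one, which gives a
factor of two. Hence
\begin{equation}
M^-_{ij}=\frac{1}{2\G^2}\left[
\frac{R^i_{LL}R^j_{HH}}{1-\y}+\frac{R^i_{HH}R^j_{LL}}{1+\y}
-\frac{R^i_{LH}R^j_{HL}}{1+i\x}-\frac{R^i_{HL}R^j_{LH}}{1-i\x}\right].
\label{Mminus}
\end{equation}
The same steps for $\Psi^+$ give
\begin{equation}
M^+_{ij}=\frac{1}{2\G^2}\left[
\frac{R^i_{LL}R^j_{LL}}{(1+\y)^2}+\frac{R^i_{HH}R^j_{HH}}{(1-\y)^2}
-2\,{\rm Re}\,\frac{R^i_{LH}R^j_{LH}}{(1-i\x)^2}\right],
\label{Mplus}
\end{equation}
and the observed matrix is $M=(1-r^*)M^-+r^*M^+$. We denote its symmetric and
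antisymmetric parts by ${\cal S}=(M+M^T)/2$ and ${\cal A}=(M-M^T)/2$.

Consider first a pure $C=-1$ sample and four scores whose matrices $R^i$ are
linearly independent. Let $E$ be the invertible matrix with rows
$(R^i_{LL},R^i_{HH},R^i_{LH},R^i_{HL})$. Eqn.~(\ref{Mminus}) reads
$M=EKE^T$, where $K$ consists of two diagonal blocks of the form
\begin{equation}
\left[\begin{array}{cc}0&k_1\\k_2&0\end{array}\right],\qquad
\frac{k_1}{k_2}=\frac{1+\y}{1-\y}\quad{\rm or}\quad\frac{1-i\x}{1+i\x}.
\end{equation}
It follows that
\begin{equation}
{\cal S}^{-1}{\cal A}=(E^T)^{-1}(K+K^T)^{-1}(K-K^T)\,E^T .
\end{equation}
Everything unknown about the decays is now in a similarity transformation.
Each block contributes the eigenvalues $\pm(k_1-k_2)/(k_1+k_2)$, so
\begin{equation}
{\rm eigenvalues\ of\ }{\cal S}^{-1}{\cal A}=\{+\y,\,-\y,\,+i\x,\,-i\x\}.
\label{spectrum}
\end{equation}
No expansion has been made. The antisymmetric state has the form
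(\ref{psi}) in every basis, and its normalization cancels. So
Eqn.~(\ref{spectrum}) also holds with CP or CPT violation in mixing, and for
$K$, $D$ and $B_d$ pairs.

For the $B_s$ two scores will suffice, because the terms containing $R_{LH}$
are small. Define
\begin{equation}
\zeta_i=\frac{R^i_{LH}}{\sqrt{R^1_{LL}R^1_{HH}}},\qquad
\varepsilon=\frac{1-\y^2}{1+\x^2}\approx1.4\times10^{-3}.
\end{equation}
These interference terms contribute
$-e_Le_H\varepsilon\,[{\rm Re}(\zeta_i\zeta_j^*)
+\x{\rm Im}(\zeta_i\zeta_j^*)]$ to $M^-_{ij}$. Their contribution to
$M^+_{ij}$ is symmetric and has modulus at most
$e_Le_H\varepsilon|\zeta_i\zeta_j|$. For any $r^*$, therefore,
\begin{equation}
|\delta{\cal S}_{ij}|\le e_Le_H\,\varepsilon\,|\zeta_i\zeta_j|,\qquad
|\delta{\cal A}_{ij}|\le e_Le_H\,\varepsilon\,\x|\zeta_i\zeta_j| .
\label{intbound}
\end{equation}
There is a further suppression if the selection and the scores treat CP
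conjugate decays alike. In that case $\zeta_i=0$ when CP is conserved, since
$B_L$ and $B_H$ then have opposite CP. The interference terms are thus of
second order in CP violation and detector charge asymmetries. We drop them
for now and bound their effect in Section~\ref{dep}.

\section{Inclusive and Exclusive Tags}\label{tags}

The remaining terms in Eqns.~(\ref{Mminus}) and (\ref{Mplus}) describe a
mixture of pairs of definite mass eigenstates which decay independently.
Label the two mesons at random. Among accepted pairs the probabilities of the
four combinations are in the ratio
\begin{equation}
p_{LL}:p_{LH}:p_{HL}:p_{HH}
=r^*e_L^2:(1-r^*)e_Le_H:(1-r^*)e_Le_H:r^*e_H^2 .
\label{pab}
\end{equation}
Let $\pi_a=p_{aL}+p_{aH}$, $s_L=+1$, $s_H=-1$ and
$k=(p_{LH}^2-p_{LL}p_{HH})^{1/2}$. Using $\sum p_{ab}=1$ we have
\begin{equation}
p_{ab}=\pi_a\pi_b-k^2s_as_b,\qquad
\frac{p_{LH}}{k}=\frac{1-r^*}{\sqrt{1-2r^*}} .
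\label{kdef}
\end{equation}
Note that $e_L$ and $e_H$ have cancelled from the last ratio.

Let $d_a(f)$ be the normalized distribution of records for accepted $B_a$
decays, and define
\begin{equation}
m=\pi_Ld_L+\pi_Hd_H,\qquad Q=k\,\frac{d_L-d_H}{m},\qquad \int mQ=0 .
\end{equation}
Here $m$ is the observed distribution of single records in the accepted
pairs, and $Q(f)$ says how strongly a record favors $B_L$.

For a mass eigenstate the decay time is independent of the final state. In an
$LH$ pair the $B_L$ decays first with probability
$\Gamma_L/(\Gamma_L+\Gamma_H)=(1+\y)/2$. The joint distribution of the
earlier record $f$ and the later record $f'$ is therefore
\begin{equation}
\sum_{ab}p_{ab}\,d_ad_b'+p_{LH}\,\y\,(d_Ld_H'-d_Hd_L'),
\end{equation}
where a prime means evaluation at $f'$. By Eqn.~(\ref{kdef}) the sum equals
$mm'(1-QQ')$. Since $d_H=m-\pi_L(d_L-d_H)$, the last bracket equals
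$mm'(Q-Q')/k$. We obtain
\begin{equation}
W(f,f')=mm'\left[1-QQ'+\yt\,(Q-Q')\right],\qquad
\yt=\y\,\frac{1-r^*}{\sqrt{1-2r^*}} .
\label{master}
\end{equation}
The same unknown function $Q$ controls both the correlation and the ordering
asymmetry. This is what will allow us to eliminate it.

For discrete classes it is convenient to use the notation of Ref.~\cite{AS}.
Write the probabilities for $B_L$ and $B_H$ to be accepted in class $i$ as
$\hat B_i(1\pm\hat P_i)$, with efficiencies included. For $N$ produced pairs
the same argument gives the expected counts
\begin{equation}
N_{ij}=N\hat B_i\hat B_j\left[1-\kappa\hat P_i\hat P_j
+(1-r^*)\,\y\,(\hat P_i-\hat P_j)\right].
\label{counts}
\end{equation}
A flavor specific class $t$ has equal partial widths for the two eigenstates,
so $\hat P_t=-\y$. If an inclusive class $h$ accounts for a fraction $\xi$ of
the width difference, meaning $R^h_{LL}-R^h_{HH}=\xi\Delta\G$, then
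\begin{equation}
\hat P_h+\y=\xi\,\y/\hat B_h .
\label{sumrule}
\end{equation}
The inclusive method of Ref.~\cite{AS} sets $\xi=1$. Its asymmetry is
proportional to $\xi\y^2$, so it actually measures $\sqrt\xi\,\y$. An
uncorrected $\xi=0.8$ would shift $\y$ by $0.006$, which exceeds the present
errors.

\section{Time Independent Correlations}\label{indep}

Let us first ignore the order of the decays. For a score $g$ put
$\bar g=\int mg$ and $\alpha=\int mgQ$. Eqn.~(\ref{master}) gives the
covariance of the scores of the two mesons,
\begin{equation}
C\equiv\langle gg'\rangle-\bar g^2=-\alpha^2 .
\label{cov}
\end{equation}
Thus the accepted pairs alone measure the analyzing power of any score. For
two classes, let $n=N_{12}+N_{21}$. The identity
$(1-\kappa ab)^2-(1-\kappa a^2)(1-\kappa b^2)=\kappa(a-b)^2$ and
Eqn.~(\ref{counts}) give
\begin{equation}
D\equiv\left(1-\frac{4N_{11}N_{22}}{n^2}\right)^{1/2}
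=\frac{\sqrt\kappa\,|\hat P_1-\hat P_2|}{1-\kappa\hat P_1\hat P_2}.
\label{D}
\end{equation}

This already overcomes the obstacle to a time independent measurement noted
in Ref.~\cite{AS}. If the $tt$ rate is compared with $\hat B_t^2$, a relative
error in $\hat B_t$ is magnified in $\y$ by $1/(\kappa\y^2)\approx350$. Under
the assumption $\xi=1$, Eqn.~(\ref{D}) gives
$\y\approx\hat B_hD/\sqrt\kappa$, with no magnification.

The correlation also tells us which score to use. If $g$ has zero mean and
unit variance, the Cauchy--Schwarz inequality gives
\begin{equation}
\alpha^2\le V\equiv\int mQ^2,
\label{V}
\end{equation}
with equality only for $g\propto Q$. So $Q$ is the function of one decay that
is most strongly anticorrelated between the two mesons. This is an instance
of maximal correlation~\cite{hirschfeld}. A classifier can be trained on part
of the data to minimize the correlation, with no labels or decay model.
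Imperfect training lowers $\alpha$ but leaves our formulae valid on the rest
of the data.

Once a score is calibrated, it separates the two eigenstates. Choose the sign
of $g$ so that $\alpha>0$; the next section shows how the data fix this sign.
Let $u$ be any quantity measured on one meson, with means $u_L$ and $u_H$ in
the two eigenstates, and let $g'$ be the score of its partner. Since
$\alpha=k(g_L-g_H)$, Eqn.~(\ref{kdef}) gives
$\langle u\,(g'-\bar g)\rangle=-k\alpha(u_L-u_H)$. Therefore
\begin{equation}
\left\langle u\left(1\mp\frac{g'-\bar g}{\sqrt{-C}}\right)\right\rangle
=(\pi_L\pm k)\,u_L+(\pi_H\mp k)\,u_H .
\label{weights}
\end{equation}
For $C=-1$ pairs $\pi_L=\pi_H=k=1/2$, and the right side is exactly $u_L$ or
$u_H$. The weights act like those of the sPlot method~\cite{splot}, but they
require no model of either component.

As an application, let $P_F=(R^F_{LL}-R^F_{HH})/(R^F_{LL}+R^F_{HH})$ for a
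class $F$. For a CP eigenstate with no direct CP violation, $P_F$ is, up to
the CP eigenvalue, the cosine of the CP violating phase~\cite{AS}. Taking $u$
to be the indicator of $F$ and then of $t$, we find
\begin{equation}
\frac{1+P_F}{1-P_F}=\frac{(u_L/u_H)_F}{(u_L/u_H)_t}.
\label{PF}
\end{equation}
This needs no vertex, branching ratio, reference CP eigenstate or value of
$\y$.

\section{Time Dependent Effects}\label{dep}

Let us now use the order of the decays. From Eqn.~(\ref{master}) the mean
scores of the earlier and later decays are $\bar g+\yt\alpha$ and
$\bar g-\yt\alpha$. Their difference fixes the sign of $\alpha$. Dividing by
the square root of Eqn.~(\ref{cov}) gives our main result, valid for every
score with $\alpha\neq0$:
\begin{equation}
\frac{|\langle g_{\rm early}\rangle-\langle g_{\rm late}\rangle|}
{2\sqrt{-C}}
=\yt=\y\left(1+\frac{r^{*2}}{2}+O(r^{*3})\right).
\label{main}
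\end{equation}
For two classes, with the ordering asymmetry $A=(N_{12}-N_{21})/n$,
Eqns.~(\ref{counts}) and (\ref{D}) give the same result as $\yt=|A|/D$. For
$r^*=0$ this is Eqn.~(\ref{headline}).

The $C=+1$ pairs dilute the asymmetry by $1-r^*$ and the calibration by
$\sqrt{1-2r^*}$, and these agree at first order. At $r^*=0.1$ we have
$\yt=1.006\,\y$, so $r^*$ hardly needs to be known.

We can now restore the interference terms. With the scores $1$ and $g$,
Eqn.~(\ref{main}) reads $\yt^2=-{\cal A}_{1g}^2/\det{\cal S}$. Shift $g$ so
that $\bar g=0$. Before the correction, ${\cal S}_{1g}=0$,
${\cal S}_{gg}=-\alpha^2{\cal S}_{11}$ and
$|{\cal A}_{1g}|=\yt\alpha{\cal S}_{11}$, where
${\cal S}_{11}=(1-r^*)e_Le_H+r^*(e_L^2+e_H^2)/2\ge e_Le_H$. To first order in
the interference terms, Eqn.~(\ref{intbound}) then gives
\begin{equation}
\frac{|\delta\yt|}{\yt}\le\varepsilon\left[
\frac{\x|\zeta_1\zeta_g|}{\yt\,\alpha}+\frac{|\zeta_1|^2}{2}
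+\frac{|\zeta_g|^2}{2\alpha^2}\right].
\end{equation}
The weakest inclusive tag in Table~\ref{tab} has $\alpha=0.035$ at unit
variance. If $|\zeta_1|$ and $|\zeta_g|$ are at most $0.01$, the bound is
0.2\%.

So far the order of the decays was known perfectly. Suppose instead that the
measured difference $\Delta\hat t$ equals $t_1-t_2$ plus an error. The error
may have any distribution and may depend on both final states, provided that
its mean is zero for each pair of them. In the average of
$(g(f_1)-g(f_2))\Delta\hat t$ the error then drops out. So do the $LL$ and
$HH$ pairs, in which the two decay times have the same mean. The remaining
pairs give $2p_{LH}(g_L-g_H)(\Gamma_L^{-1}-\Gamma_H^{-1})$, and hence
\begin{equation}
\frac{\G\,|\langle(g(f_1)-g(f_2))\,\Delta\hat t\,\rangle|}{4\sqrt{-C}}
=\frac{\yt}{1-\y^2}.
\label{moment}
\end{equation}
This form uses the well measured $\G$ but no resolution function.

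An error with nonzero mean is more serious, and it is expected because charm
decays pull the reconstructed vertex downstream. A small relative bias $b$
between two classes fakes an ordering asymmetry $\G b$. The $ht$ asymmetry of
Ref.~\cite{AS} is $0.46\%$ for $\y=0.06$, $\hat B_h=0.7$ and $r^*=0.1$, so a
bias of 7~fs would imitate all of it. Eqns.~(\ref{main}) and (\ref{moment})
share this weakness.

It can be removed by timing only a flavor specific decay, measured from the
production point, and comparing events with different partners. Belle~II has
recently measured such single decay times with a resolution of about
1.5~ps~\cite{belle2}, following the idea of Ref.~\cite{foland}. Let the
measured time be the true time plus an error whose mean depends in any way on
that meson's own final state, but not on its decay time or its partner. For
flavor specific states $|A_{nL}|=|A_{nH}|$. The class $t$ therefore has the
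same composition for $B_L$ and $B_H$, and so the same average bias $\bar b$.

Let $s=\pm1$ label the eigenstate of the timed meson and $s'$ that of its
partner. The pair is produced with probability $(1-\kappa ss')/4$. It is
accepted, with the partner in class $i$, with a probability proportional to
$(1-s\y)(1+s'\hat P_i)$. The mean of $s$ and the mean measured time are then
\begin{equation}
\langle s\rangle_i=-\frac{\y+\kappa\hat P_i}{1+\kappa\y\hat P_i},\qquad
T_i=\bar b+\frac{1-\y\langle s\rangle_i}{\G(1-\y^2)} .
\end{equation}
Subtract the case $i=t$ from that of an arbitrary class $F$. The bias
cancels, leaving
\begin{equation}
\G(T_F-T_t)=\frac{\kappa\y(\hat P_F+\y)}
{(1+\kappa\y\hat P_F)(1-\kappa\y^2)} .
\end{equation}
The unknown $\hat P_F$ appears in just the combination measured by
Eqn.~(\ref{D}) for the classes $F$ and $t$. Therefore
\begin{equation}
\frac{\G\,|T_F-T_t|}{D}=\frac{\sqrt\kappa\,\y}{1-\kappa\y^2}.
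\label{partner}
\end{equation}
This relation is independent of the CP content of $F$, the efficiencies, the
resolution function and the vertex bias. The decay $F$ need not have a vertex
at all. In exchange, the class $t$ must be flavor specific, and an error
$\delta r^*$ changes $\y$ by the fraction $\delta r^*/\kappa$.

Finite resolution also decides how the CP phase should be measured.
Ref.~\cite{AS} proposed an ordering asymmetry weighted by the flavor of the
tag, which is proportional to
$\int_0^\infty e^{-u}\sin(\x u)\,du=\x/(1+\x^2)$. A Gaussian error of width
$\sigma/\G$ on $t_1-t_2$ inserts the factor ${\rm erf}(u/\sqrt2\sigma)$ in
this integral. With $z=1-i\x$, an integration by parts and the large argument
expansion of erfc give, at fixed $\sigma$,
\begin{equation}
{\rm Im}\left[\frac{e^{z^2\sigma^2/2}}{z}\,
{\rm erfc}\!\left(\frac{z\sigma}{\sqrt2}\right)\right]
=\sqrt{\frac2\pi}\,\frac{2\x}{\sigma(1+\x^2)^2}
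\left[1+O\!\left(\frac1{\sigma^2\x^2}\right)\right].
\end{equation}
For $\sigma=0.5$ this is $4\times10^{-3}$ times the ideal value, so about
$5\times10^4$ times more events would be needed. Eqn.~(\ref{PF}) suffers no
such loss, although it gives only the cosine of the phase.

\section{Statistical and Systematic Errors}\label{errors}

Let us find the large sample variance of Eqn.~(\ref{main}) for $N_a$ accepted
pairs. Take $g$ with zero mean and unit variance, and put
$\beta=\int mg^2Q$. Linearizing Eqn.~(\ref{main}), the fluctuation of $\yt$
is that of the sample mean of
\begin{equation}
\psi=\frac{g-g'}{2\alpha}+\frac{\yt\,gg'}{2\alpha^2}.
\end{equation}
Eqn.~(\ref{master}) gives $\langle\psi\rangle=\yt/2$ and
\begin{equation}
\langle(g-g')^2\rangle=2(1+\alpha^2),\qquad
\langle(g-g')gg'\rangle=-2\yt\alpha,\qquad
\langle g^2g'^2\rangle=1-\beta^2 .
\end{equation}
It follows that
\begin{equation}
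N_a\,\sigma^2(\yt)=\frac{1+\alpha^2-2\yt^2}{2\alpha^2}
+\frac{\yt^2(1-\beta^2-\alpha^4)}{4\alpha^4}.
\label{variance}
\end{equation}

The second term is essentially the cost of not knowing the tag, and we now
show that it cannot be avoided. Let $\rho$ denote the square bracket in
Eqn.~(\ref{master}), and suppose that $|\rho-1|\le\delta<1$. For the $ht$
classes in Table~\ref{tab}, $\delta\approx0.01$ or less. Grant an analyst
full knowledge of $m$ and of the shape of $Q$, leaving unknown only $\yt$ and
a scale factor, $Q\to\lambda Q$. We assume that $d_L$ and $d_H$ stay positive
for $\lambda$ near 1. At $\lambda=1$,
\begin{equation}
\partial_{\yt}\rho=Q-Q',\qquad \partial_\lambda\rho=-2QQ'+\yt(Q-Q').
\end{equation}
The Fisher matrix per pair is
$I=\int mm'\,\partial\rho\,\partial\rho^T/\rho$. Since $\rho\ge1-\delta$,
\begin{equation}
I\le\frac{1}{1-\delta}
\left[\begin{array}{cc}2V&2\yt V\\2\yt V&4V^2+2\yt^2V\end{array}\right].
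\end{equation}
Inverting, the Cram\'er--Rao bound for any locally unbiased estimator that
uses the records and their order is
\begin{equation}
N_a\,\sigma^2(\yt)\ge(1-\delta)
\left[\frac{1}{2V}+\frac{\yt^2}{4V^2}\right].
\label{CR}
\end{equation}
For our estimator with $g=Q/\sqrt V$, the integral $\int mm'\psi^2$ equals
the square bracket in Eqn.~(\ref{CR}). Since $\rho\le1+\delta$, its variance
per pair is at most $1+\delta$ times that bracket. It is thus optimal to
within the factor $(1+\delta)/(1-\delta)$.

For two classes the errors follow directly from binomial statistics for $A$
and Poisson statistics for $N_{11}$, $N_{22}$ and $n$:
\begin{equation}
\sigma^2(\yt)=\frac{1-A^2}{nD^2}+\yt^2\,\frac{\sigma_D^2}{D^2},\qquad
\frac{\sigma_D^2}{D^2}=\frac{(1-D^2)^2}{4D^4}
\left(\frac1{N_{11}}+\frac1{N_{22}}+\frac4n\right).
\label{twoclass}
\end{equation}
For Eqn.~(\ref{partner}) we take a resolution $\sigma/\G$ and treat it,
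conservatively, as common to both mesons in a $tt$ event. Up to relative
corrections of order $\y$,
\begin{equation}
\sigma^2(\y)=\frac{1}{\kappa D^2}
\left(\frac{1+\sigma^2}{n}+\frac{1/2+\sigma^2}{N_{tt}}\right)
+\y^2\,\frac{\sigma_D^2}{D^2}.
\label{partnererr}
\end{equation}

Table~\ref{tab} evaluates these formulae for $3\times10^8$ pairs, the
5~ab$^{-1}$ sample considered in Ref.~\cite{AS}. If $\xi=1$ were guaranteed,
the inclusive method of that paper would have a statistical error about three
times smaller than that of Eqn.~(\ref{main}). The advantage is lost once
$\xi$ is uncertain by about 6\%. Our errors are comparable to or below those
of the individual LHC measurements, but the comparison is only indicative,
since ours include no backgrounds or systematic effects.

\begin{table}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
Class $F$ & $\hat B_F$ & $\hat P_F$ & $D$ &
Ref.~\cite{AS}, tag known & Eqn.~(\ref{main}) & Eqn.~(\ref{partner})\\
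\hline
$h$, loose cuts & 0.7 & 0.026 & 0.077 & 0.6 & 1.8 & 4.1\\
$h$, tight cuts & 0.5 & 0.060 & 0.107 & 0.5 & 1.3 & 3.0\\
enriched subset & 0.1 & 0.2 & 0.230 & -- & 1.1 & 2.0\\
CP eigenstate & $10^{-3}$ & 1 & 0.905 & 2.5 & 2.7 & 4.1\\
\hline
\end{tabular}
\caption{The last three columns give the statistical error on $\y$, in units
of $10^{-3}$, for the classes $F$ and $t$ with $N=3\times10^8$, $\y=0.06$,
$r^*=0.1$ and $\hat B_t=0.3$. The two ordering methods assume perfect
ordering. The last column has $\sigma=1$, which is about 1.5~ps. The third
row is a hypothetical selection with $\xi=0.43$, and the others are the
benchmarks of Ref.~\cite{AS}. In our methods $\hat B_F$ and $\hat P_F$ affect
the error but are not inputs.}
\label{tab}
\end{table}

The main systematic concern is factorization, because the two decays overlap
in the detector. A spurious covariance $\delta C$ changes $\yt$ by the
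fraction $\delta C/2\alpha^2$. A 5\% measurement with the first row of the
table requires $|\delta C|$ below about $10^{-4}$ at unit variance. This is
demanding, and it favors purer tags. The assumption can be tested in data.
Eqn.~(\ref{master}) has rank two, so every $3\times3$ minor of $M$ must
vanish and all scores must give the same $\yt$.

One kind of failure can be corrected exactly. Suppose that all events with
classes $i,j$ carry an unknown extra efficiency
$\epsilon_{ij}=\epsilon_{ji}$, the same for both values of $C$. Suppose also
that the $C=\pm1$ samples can be separated kinematically, as has been done in
charm~\cite{gilman}. Their yields per produced pair, summed over the order,
are $n^\pm_{ij}\propto\epsilon_{ij}\hat B_i\hat B_j(1\pm\hat P_i\hat P_j)$.
With $A$ measured in the $C=-1$ sample, Eqn.~(\ref{counts}) gives
\begin{equation}
c_{ij}\equiv\frac{n^+_{ij}-n^-_{ij}}{n^+_{ij}+n^-_{ij}}=\hat P_i\hat P_j,
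\qquad
\y=\frac{|A|\,(1-c_{12})}{\sqrt{c_{11}+c_{22}-2c_{12}}},
\end{equation}
which is free of $\epsilon_{ij}$. This does not correct for particles
assigned to the wrong meson.

Finally, our counts refer to $B_s$ pairs, so the large backgrounds from
lighter $B$ mesons and the continuum must be subtracted. In principle a
background of low rank can be handled by adding scores instead. Write
$M=EKE^T+E_bK_bE_b^T$, with the two terms describing signal and background.
If the combined matrix $(E,E_b)$ and $K_b+K_b^T$ are square and invertible,
the argument of Section~\ref{osc} applies block by block. The background then
adds its own eigenvalues to ${\cal S}^{-1}{\cal A}$ and leaves those of the
signal unchanged. We have not evaluated the statistical cost of doing this.

\section{Conclusion}\label{concl}

The $B_s$ width difference can be obtained at the $\Upsilon(5S)$ without
knowing what the tagging decays are. The ordering asymmetry of any score
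measures $\y$ times its analyzing power, and the anticorrelation between the
two mesons measures the square of that analyzing power. The resulting
Eqn.~(\ref{main}) needs no branching ratio, efficiency, CP eigenstate or sum
rule, and it depends on the $C=+1$ fraction only at second order. For weak
correlations, the score that is most anticorrelated in the data reaches the
statistical limit for time ordered records.

The lifetime of a flavor specific partner, Eqn.~(\ref{partner}), also removes
the vertex bias, which could otherwise overwhelm an inclusive ordering
asymmetry. The remaining questions are experimental: how well the two decays
can be separated and the backgrounds controlled. Answering them requires a
detector study.

\end{document}
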